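\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Rf}{\mathsf{Ref}\,}
\newcommand{\ret}{\mathsf{ret}\,}
\newcommand{\bind}{\mathsf{bind}\,}
\newcommand{\new}{\mathsf{new}\,}
\newcommand{\get}{\mathsf{get}\,}
\newcommand{\set}{\mathsf{set}\,}
\newcommand{\tru}{\mathsf{true}}
\newcommand{\fls}{\mathsf{false}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\knot}{\mathsf{knot}}
\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\MR}{\mathrm{MLTT}_{\mathrm{ref}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{\textbf{Dependent Types and General References:\\ A Model and Three Paradoxes}}
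\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the equational theory of ML-style references, at every type of a universe, can be added to dependent type theory. All effects are kept inside a monad, so the known obstructions to mixing dependency with effects do not apply.

Intensional Martin-L\"of type theory can have the whole theory. We give a model which shows that the result is consistent and that provably equal programs are contextually equivalent.

Two common strengthenings of the type theory each destroy this. Function extensionality makes a diverging program equal to $\ret\tru$, and makes the theory inconsistent. An impredicative universe of propositions also makes it inconsistent, even without extensionality and whatever cost is charged for a read. With both strengthenings, the unconditional state equations alone identify all programs.

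In particular, the abstract steps that reads take in the guarded models of higher-order store cannot be removed.
\end{abstract}

\section{Introduction}

V\'ak\'ar \cite{vakar} proposed dependently typed call-by-push-value as a basis for certified effectful programming. Types may depend on thunks, so properties of programs are types. The equations of an effect are either made judgemental or postulated as inhabitants of identity types. He left open which equations can be treated in this way, and named general references among the effects still to be understood.

The known impossibility results, due to Herbelin \cite{herbelin} and to P\'edrot and Tabareau \cite{fire}, concern effects that escape into the terms on which types depend. Encapsulation in a monad or an adjunction avoids them, and for algebraic effects it has a good theory \cite{agp}. General references are harder, because the type of a cell may mention the monad itself. The game and possible-world models \cite{ahm,levy} treat simple types. For dependent types, the best models we know of are those of Sterling, Gratzer and Birkedal \cite{sgb22,sgb24}, which combine guarded recursion with an impredicative universe. There every read takes an abstract step, so the state equations of Plotkin and Power \cite{pp} hold only up to steps. It is natural to hope that a better model would remove the steps and validate the equations that programmers use.

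We show that in an extensional, impredicative setting no such model exists, and we exhibit a setting in which one does. Let $\MR$ be intensional Martin-L\"of type theory with a monad, references at all small types, and the laws of Figure~\ref{fig:laws}.

\begin{theorem}[Main Theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item $\MR$ is consistent, and closed programs that it proves equal are contextually equivalent.
\item $\MR$ with function extensionality is inconsistent.
\item $\MR$ with an impredicative universe of propositions is inconsistent. This remains so if each read is charged a cost.
\item With both extensions, the unconditional equations of Figure~\ref{fig:laws} already imply that any two computations of the same type are equal.
\end{enumerate}
\end{theorem}

The parts are Theorems~\ref{thm:model}, \ref{thm:funext}, \ref{thm:charged} and~\ref{thm:collapse}. Each paradox ties Landin's knot \cite{landin} in a cell of type $\Sigma_m P(m)$, where $P(m)$ expresses a form of termination. A program that reads this cell and runs its content receives a proof of $P$ along with the content. We use this to prove that the program itself satisfies $P$, and then store the program in the cell. The difficulty is that $P$ must be defined before the cell exists, so it cannot mention the cell.

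Several earlier ideas are related. It is well known in the study of effect systems that, because of the knot, a computation which only reads a higher-order store need not terminate \cite{bkbh,boudol}. Our first paradox shows that extensionality and the state equations prove the opposite. Jung et al.\ \cite{iris} showed that impredicative invariants in separation logic are inconsistent without a later modality. Our assumptions contain no program logic, only laws about programs. Huwig and Poign\'e \cite{hp} showed that fixed points at all types are incompatible with equalizers in a cartesian closed category. Their argument does not apply here, since references give fixed points only for computations.

\section{General References, A Recap}

\subsection{Syntax}

By MLTT we mean intensional type theory with $\Pi$, $\Sigma$, $0$, $1$, $2$, $\N$, lists, identity types (written $=$) and cumulative universes $\U_0:\U_1:\cdots$. Judgemental equality is generated by the $\beta$-rules. Types in $\U_0$ are \emph{small}. We add type formers $T,\mathsf{Ref}:\U_0\to\U_0$ and, for small $A$ and $B$, operations
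\begin{gather*}
\mathsf{ret}:A\to TA,\qquad \mathsf{bind}:TB\to(B\to TA)\to TA,\\
\mathsf{new}:B\to T(\Rf B),\qquad \mathsf{get}:\Rf B\to TB,\qquad \mathsf{set}:\Rf B\to B\to T1 .
\end{gather*}
In call-by-push-value terms, $T$ is $UF$. We write $x\gets m;\,n$ for $\bind m\,(\lambda x.n)$, and $m;n$ if $x$ is unused. A \emph{write} is a triple $(B,r,b)$ with $B:\U_0$, $r:\Rf B$ and $b:B$. For a list $\sigma$ of writes, $\sigma;m$ performs them in order and then runs $m$.

The theory $\MR$ postulates the three monad laws and the laws of Figure~\ref{fig:laws}, all propositionally.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{ll}
(W) & $\set r\,b;\ x\gets\get r;\ k\,x\ =\ \set r\,b;\ k\,b$\\
(S) & $\set r\,b;\ \set r\,c;\ m\ =\ \set r\,c;\ m$\\
(U) & $x\gets\get r;\ \set r\,x;\ m\ =\ m$\\
(D) & $\get r;\ m\ =\ m$\\
(C) & $x\gets\get r;\ y\gets\get r;\ k\,x\,y\ =\ x\gets\get r;\ k\,x\,x$\\
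(X) & $x\gets\get r;\ y\gets\get r';\ k\,x\,y\ =\ y\gets\get r';\ x\gets\get r;\ k\,x\,y$\\
(A) & $r\gets\new b;\ \set r\,c;\ k\,r\ =\ r\gets\new c;\ k\,r$,\quad and\quad $\new b;\ m\ =\ m$\\[4pt]
\hline\\[-8pt]
(F) & if $(B,r)\neq(B',r')$ in $\Sigma_{C:\U_0}\Rf C$, then\\
 & \quad $\set r\,b;\ x\gets\get r';\ k\,x\ =\ x\gets\get r';\ \set r\,b;\ k\,x$,\quad and\\
 & \quad $\set r\,b;\ \set r'\,b';\ m\ =\ \set r'\,b';\ \set r\,b;\ m$\\
(N) & if $k\,r=k'\,r$ for all $r$, then $r\gets\new b;\ k\,r\ =\ r\gets\new b;\ k'\,r$\\
(L) & for closed $m,n:T\N$,\quad $x\gets m;\ y\gets n;\ k\,x\,y\ =\ y\gets n;\ x\gets m;\ k\,x\,y$\\
(O) & $\sigma;\ \ret\tru\ \neq\ \sigma;\ \ret\fls$
\end{tabular}}
\caption{\label{fig:laws}The laws of references. Free variables and their small types are universally quantified. The laws above the line are the \emph{unconditional equations}.}
\end{figure}

The unconditional equations and the frame law (F) are familiar laws of local state \cite{pp,staton}. Law (N) lets us apply them to a freshly allocated reference. Law (L) expresses locality: closed programs share no cells. It is a scheme, ranging over the closed terms of the theory under consideration. Law (O) says that results are observable.

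We study two extensions. \emph{Function extensionality} says that pointwise equal functions are equal. An \emph{impredicative universe of propositions} is a type $\Prop$ whose elements decode to small types, which contains $0$ and all identity types, and which is closed under universal quantification over any type. The Calculus of Inductive Constructions has one, as does the internal language of a topos with universes. The connectives $\wedge$ and $\exists$ are definable in $\Prop$.

\subsection{Operational Semantics}\label{sec:op}

Programs are run after erasure to the untyped $\lambda$-calculus, extended by inert constants $\mathsf{ret},\mathsf{bind},\mathsf{new},\mathsf{get},\mathsf{set}$ and countably many locations $\ell$. Data constructors and codes for type formers are Scott-encoded, and recursors use a fixed-point combinator. Type arguments of the five operations are dropped, and each axiom erases to a constant function returning $\refl$. The erasure $|t|$ of a term contains no locations. A \emph{command} is a term of the form $\ret a$, $\bind m\,k$, $\new b$, $\get r$ or $\set r\,b$.

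A configuration $(h,m,K)$ consists of a finite heap $h$ of closed terms, a closed term $m$ and a stack $K$ of closed terms. Every location that occurs in it must be in the domain of $h$. A transition applies when $m$ $\beta$-reduces to the command shown:
\begin{align*}
(h,\bind m\,k,K)&\leadsto(h,m,k::K), & (h,\get\ell,K)&\leadsto(h,\ret h(\ell),K),\\
(h,\ret a,k::K)&\leadsto(h,k\,a,K), & (h,\set\ell\,b,K)&\leadsto(h[\ell\mapsto b],\ret\star,K),\\
(h,\new b,K)&\leadsto(h[\ell\mapsto b],\ret\ell,K)\quad(\ell\text{ fresh}).
\end{align*}
A configuration \emph{halts} if it reaches some $(h,\ret a,\mathsf{nil})$. By the Church--Rosser theorem, halting is invariant under $\beta$-conversion. It is also invariant under renaming locations and adding unreachable cells.

We write $t\approx t'$ for \emph{contextual equivalence}: whenever a configuration with holes can be filled with either term, it halts with $t$ if and only if it halts with $t'$. This is a congruence containing $\beta$-conversion, and it does not identify all terms. We need a context lemma in the style of Mason and Talcott \cite{mt}.

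\begin{lemma}[Context Lemma]\label{lem:ciu}
Let $m,m'$ be closed commands such that, for all $h$ and $K$, $(h,m,K)$ halts if and only if $(h,m',K)$ does. Then $m\approx m'$.
\end{lemma}
\begin{proof}
As $m$ and $m'$ are closed, a configuration with holes is a configuration $C$ with one free variable $z$. We show that if $C[m/z]$ halts then $C[m'/z]$ halts, by induction on the length of the run. The converse is symmetric.

A command is headed by an inert constant, so substituting it for $z$ does not affect head reduction. Hence, if $t[m/z]$ reduces to a command, then $t$ reduces to $z$ or to a command. If $t[m/z]$ reduces to a location, then so does $t$.

Suppose the current term of $C$ reduces to $z$. Replace that term by $m$, obtaining $C_1$. Then $C_1[m/z]$ has the same run as $C[m/z]$, and by hypothesis $C_1[m'/z]$ halts if and only if $C[m'/z]$ does. So we may assume that the current term of $C$ reduces to a command. Then $C$ is final, or it makes a transition that does not depend on the value of $z$, and the induction hypothesis applies.
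\end{proof}

\subsection{Landin's Knot}\label{sec:knot}

Given a small type $A$, a function $f:A\to A$ and a family $P:TA\to\U_0$, put
\[
B:=\Sigma_{m:TA}P(m),\qquad g_r:=z\gets\get r;\ x\gets z.1;\ \ret(f\,x)\qquad(r:\Rf B).
\]
Suppose that we have an element $b_0:B$ and, for every $r$, a proof $p_r:P(g_r)$. Then we can form
\[
u_r:=\set r\,(g_r,p_r),\qquad \knot:=r\gets\new b_0;\ u_r;\ x\gets g_r;\ \set r\,b_0;\ \ret x .
\]
On the machine, $\knot$ never halts: after $u_r$, each run of $g_r$ reads the cell and starts $g_r$ again. The stored proof is never inspected.

Under function extensionality we may rewrite beneath binders. Then (W) gives the first of the following equations, and (S) and (A) give the second:
\begin{align}
u_r;\ x\gets g_r;\ k\,x\ &=\ u_r;\ x\gets g_r;\ k\,(f\,x),\label{eq:unfold}\\
r\gets\new b_0;\ u_r;\ \set r\,b_0;\ m\ &=\ m\qquad(r\text{ not free in }m).\label{eq:gc}
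\end{align}

\section{References without Extensionality or Impredicativity}

We interpret types as sets of untyped terms, in the manner of the classical type-free interpretations of Martin-L\"of type theory \cite{beeson,smith}. Two choices avoid the circularity between types and heaps. Each location is assigned a \emph{code} for a type once and for all, and the meaning of $TA$ does not refer to that assignment.

\begin{theorem}[Consistency and Adequacy]\label{thm:model}
$\MR$ has no closed term of type $0$. If it proves $m=m'$ for closed $m,m':TA$, then $|m|\approx|m'|$.
\end{theorem}
\begin{proof}
Let $\A$ be the countable set of closed untyped terms modulo $\approx$. Since $\approx$ is a non-trivial congruence containing $\beta$, the Scott-encoded constructors are injective on $\A$ and have disjoint images. Fix a map $\theta$ from locations to $\A$ that takes every value infinitely often.

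\emph{Types.} For each level $i$ we define a partial function $\sem{-}_i$ from $\A$ to subsets of $\A$, inductively, by the following clauses.
\begin{itemize}
\item The codes of $0$, $1$, $2$ and $\N$ denote the sets of their canonical elements. If $\sem a_i$ is defined, the code for lists over $a$ denotes the finite lists of its elements.
\item Suppose $\sem a_i$ is defined, and $\sem{b\,x}_i$ is defined for all $x\in\sem a_i$. Then $\sem{\Pi\,a\,b}_i$ is the set of $t$ with $t\,x\in\sem{b\,x}_i$ for all such $x$. Also $\sem{\Sigma\,a\,b}_i$ is the set of pairs $\langle x,y\rangle$ with $x\in\sem a_i$ and $y\in\sem{b\,x}_i$.
\item For $x,y\in\sem a_i$, the set $\sem{\mathsf{Id}\,a\,x\,y}_i$ is $\{\refl\}$ if $x=y$ in $\A$, and is empty otherwise.
\item For $j<i$, the set $\sem{\U_j}_i$ is the domain of $\sem{-}_j$.
\item If $\sem a_0$ is defined, $\sem{T\,a}_i$ is the set of classes of closed commands, and $\sem{\Rf a}_i$ is the set of classes of locations $\ell$ with $\theta(\ell)=a$.
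\end{itemize}
These clauses define functions because the constructors are injective and disjoint. Each function extends the previous one, so we drop the index.

Induction on derivations now shows two things. Judgementally equal terms have $\beta$-convertible erasures. If $\Gamma\vdash t:A$, then $|t|\gamma\in\sem{|A|\gamma}$ for every closed instance $\gamma$ of $\Gamma$. The cases for MLTT are the usual ones. For identity elimination, an inhabitant of $\sem{\mathsf{Id}\,a\,x\,y}$ forces $x=y$ and is $\refl$, so the two instances of the motive are the same element of $\A$. The five operations, fully applied, are commands. It remains to check the axioms.

\emph{Equations.} Both sides of each equation are classes of commands. By Lemma~\ref{lem:ciu} it suffices to run them from an arbitrary heap and stack.
\begin{itemize}
\item For the left unit law, $\bind(\ret a)\,k$ steps to $k\,a$. For the other two monad laws, the run of the first computation does not consult the stack until it returns, and the two sides then continue alike.
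\item For each unconditional equation, the references involved are locations. The two sides reach the same configuration, up to renaming and an unreachable cell.
\item For (F), represent $r,r'$ by locations $\ell,\ell'$ with $\theta(\ell)=B$ and $\theta(\ell')=B'$. If $\ell=\ell'$, then $(B,r)=(B',r')$ in $\A$, so the hypothesis of (F) has no inhabitant. Otherwise the operations act on different cells and commute.
\item For (N), we may take the fresh location to satisfy $\theta(\ell)=B$. The hypothesis then gives $k\,\ell\approx k'\,\ell$.
\item For (L), the terms $|m|$ and $|n|$ contain no locations. Each run therefore touches only cells that it allocated itself, and its outcome is independent of the initial heap, up to renaming. So either neither side halts, or both reach the same configuration up to renaming.
\end{itemize}

\emph{Observability.} The two sides of (O) are separated by the context $\bind[-]\,(\lambda x.\,x\,(\ret\star)\,\Omega)$, where $\Omega$ has no head normal form. So their identity type denotes the empty set, and any term inhabits its negation.

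Finally, $\sem 0$ is empty, and an inhabitant of $\sem{|m=m'|}$ exists only if $|m|\approx|m'|$.
\end{proof}

The same proof allows us to postulate every closed equation whose two sides have contextually equivalent erasures. On the closed programs of $\MR$, provable equality then coincides with $\approx$.

\section{References with Function Extensionality}

\begin{theorem}[Failure of Adequacy]\label{thm:loop}
Assume function extensionality, the monad laws, (D), (S) and (A). There is a closed program of type $T2$ that does not halt and is provably equal to $\ret\tru$.
\end{theorem}
\begin{proof}
In Section~\ref{sec:knot}, take $A=2$, $f=\mathsf{id}$, $P(m):=(m=\ret\tru)$ and $b_0=(\ret\tru,\refl)$. For $z:B$, the proof $z.2$ shows that $z.1=\ret\tru$. By extensionality and (D),
\[
g_r\ =\ \get r;\ \ret\tru\ =\ \ret\tru .
\]
This supplies $p_r$. Substituting the same equation into $\knot$ and using \eqref{eq:gc} gives $\knot=\ret\tru$. We have seen that $\knot$ does not halt.
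\end{proof}

\begin{corollary}[Dependently Typed Call-by-Push-Value]
Extend the calculus dCBPV- of \cite{vakar}, with its extensional identity types, by references at all value types and by (D), (S) and (A) as judgemental equations. Then a diverging closed computation is judgementally equal to $\mathsf{return}\ \tru$.
\end{corollary}
\begin{proof}
Use the value type $B=\Sigma_{z:UF2}\,\mathsf{Id}(z,\mathsf{thunk}\ \mathsf{return}\ \tru)$, and let $g_r$ read the cell, match the pair and force its first component. Equality reflection and congruence replace the appeal to extensionality above, and $p_r$ is reflexivity. No universe or pure function type is needed.
\end{proof}

The next result does not mention the machine. It therefore excludes every model of the laws, adequate or not.

\begin{theorem}[First Paradox]\label{thm:funext}
Assume function extensionality, the monad laws, (W), (D), (S) and (A). There is a closed $\knot:T\N$ such that, for all $m$,
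\[
\knot;\ m\ =\ m\qquad\text{and}\qquad\knot\ =\ x\gets\knot;\ \ret(x+1).
\]
Given (L), it follows that $\ret\tru=\ret\fls$. Hence $\MR$ with function extensionality is inconsistent.
\end{theorem}
\begin{proof}
Take $A=\N$, let $f$ be the successor, and let $P(m)$ be the equation $m;\ret\star=\ret\star$. By the monad laws, $P(m)$ implies $m;n=n$ for every $n$. The computation $\ret0$ satisfies $P$, which gives $b_0$. Using $z.2$ and then (D),
\[
g_r;\ \ret\star\ =\ z\gets\get r;\ z.1;\ \ret\star\ =\ \get r;\ \ret\star\ =\ \ret\star ,
\]
which gives $p_r$. The first claimed equation follows from $p_r$ and \eqref{eq:gc}. The second follows from \eqref{eq:unfold}.

By induction on $j:\N$, the second equation gives $y\gets\knot;\,k\,y=y\gets\knot;\,k\,(y+j)$ for all $k$. We apply this to the inner of two runs, with $j$ depending on the result of the outer one:
\begin{align*}
x\gets\knot;\ y\gets\knot;\ \ret(x<y)\ &=\ x\gets\knot;\ y\gets\knot;\ \ret(x<y+x+1)\ =\ \ret\tru,\\
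y\gets\knot;\ x\gets\knot;\ \ret(x<y)\ &=\ y\gets\knot;\ x\gets\knot;\ \ret(x+y<y)\ =\ \ret\fls .
\end{align*}
The left-hand sides are equal by (L). This contradicts (O) for the empty list.
\end{proof}

\section{References with Impredicative Propositions}

With $\Prop$, the predicate $P$ can quantify over \emph{all} references. It thereby speaks about its own cell without naming it.

\subsection{A Non-Model: Charging for Reads}

The obvious defence against the previous section is to give up (D) and make reads cost something. Let $\delta:T1$ be any closed computation, and write $\delta^n;m$ for $m$ preceded by $n$ copies of $\delta$. The \emph{charged laws} are the monad laws, (N), the first equation of (F), the second equation of (A), and
\[
\begin{array}{ll}
(\mathrm W_\delta) & \set r\,b;\ x\gets\get r;\ k\,x\ =\ \set r\,b;\ \delta;\ k\,b,\\
(\mathrm T_\delta) & \delta;\ \set r\,b;\ m\ =\ \set r\,b;\ \delta;\ m,\\
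(\mathrm O_\delta) & \sigma;\ \delta^n;\ \ret\tru\ \neq\ \sigma;\ \delta^n;\ \ret\fls\quad\text{for all }\sigma\text{ and }n.
\end{array}
\]
For $\delta=\ret\star$ they follow from the laws of $\MR$. Another intended instance is a $\delta$ that increments a cost counter.

\begin{theorem}[Second Paradox]\label{thm:charged}
For every $\delta$, the charged laws are inconsistent with an impredicative universe of propositions. Function extensionality is not needed.
\end{theorem}
\begin{proof}
We rewrite only in the contexts $\sigma;[-]$, $\delta;[-]$ and $x\gets[-];k\,x$. These bind no variable of the rewritten term, so congruence of the identity type suffices. In particular, an equation survives when further writes are put in front of both sides. Every case distinction below is made while proving a negation, where excluded middle is available. We write $\tau\sigma$ for concatenation of lists.

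\emph{Step 1: earlier writes can determine any read.} Let $r':\Rf C$, where $C$ has an element $c_0$. We claim that for every $\sigma$,
\begin{equation}\label{eq:read}
\neg\neg\,\exists\tau\,\exists c{:}C\ \forall k{:}C\to T2.\quad \tau\sigma;\ x\gets\get r';\ k\,x\ =\ \tau\sigma;\ \delta;\ k\,c .
\end{equation}
We use induction on the length of $\sigma$. If $\sigma$ is empty, take $\tau$ to be the write $(C,r',c_0)$ and apply $(\mathrm W_\delta)$. Otherwise $\sigma$ is some $\sigma_0$ followed by a write $(C_1,r_1,c_1)$. If $(C_1,r_1)=(C,r')$, then identity elimination and $(\mathrm W_\delta)$ give the claim with $\tau$ empty. If not, take $\tau$ and $c$ for $\sigma_0$. By (F), the induction hypothesis and $(\mathrm T_\delta)$,
\[
\tau\sigma;\ x\gets\get r';\ k\,x\ =\ \tau\sigma_0;\ x\gets\get r';\ \set r_1\,c_1;\ k\,x\ =\ \tau\sigma_0;\ \delta;\ \set r_1\,c_1;\ k\,c\ =\ \tau\sigma;\ \delta;\ k\,c .
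\]

\emph{Step 2: a convergence predicate.} For $m:T2$, define
\[
\Conv(m)\ :=\ \forall\sigma\ \neg\neg\,\exists\tau\,\exists n\,\exists v{:}2.\quad \tau\sigma;\ m\ =\ \tau\sigma;\ \delta^n;\ \ret v .
\]
The quantifiers over lists of writes range over a large type. By impredicativity, $\Conv(m)$ is nevertheless small. In Section~\ref{sec:knot}, take $A=2$, $P=\Conv$, and $f$ the Boolean negation $x\mapsto\bar x$. Clearly $\Conv(\ret\tru)$ holds, which gives $b_0$. By the monad laws, $\Conv(m)$ implies $\Conv(x\gets m;\ret\bar x)$.

\emph{Step 3: $\Conv(g_r)$ holds for every $r:\Rf B$.} Fix $\sigma$. By \eqref{eq:read} there are $\tau_1$ and $z:B$ with
\[
\tau_1\sigma;\ g_r\ =\ \tau_1\sigma;\ \delta;\ m',\qquad\text{where } m':=x\gets z.1;\ \ret\bar x .
\]
From $z.2$ we get $\Conv(m')$. Applying this to $\tau_1\sigma$ gives $\tau_2$, $n$ and $v$ such that $\rho;m'=\rho;\delta^n;\ret v$, where $\rho=\tau_2\tau_1\sigma$. Since $\delta$ commutes with writes,
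\[
\rho;\ g_r\ =\ \rho;\ \delta;\ m'\ =\ \delta;\ \rho;\ m'\ =\ \rho;\ \delta^{n+1};\ \ret v .
\]
This supplies $p_r$.

\emph{Step 4: $\Rf B$ is empty.} Given $r$, apply $p_r$ to the single write $(B,r,(g_r,p_r))$. We obtain a list $\rho$ ending in this write, and $n$ and $v$, with $\rho;g_r=\rho;\delta^n;\ret v$. By $(\mathrm W_\delta)$, $(\mathrm T_\delta)$ and this equation,
\[
\rho;\ \delta^n;\ \ret v\ =\ \rho;\ g_r\ =\ \rho;\ \delta;\ x\gets g_r;\ \ret\bar x\ =\ \rho;\ \delta^{n+1};\ \ret\bar v .
\]
Binding the two ends to the constant function $\lambda x.\,\ret\bar v$ gives $\rho;\delta^n;\ret\bar v=\rho;\delta^{n+1};\ret\bar v$. Hence $\rho;\delta^n;\ret v=\rho;\delta^n;\ret\bar v$, contradicting $(\mathrm O_\delta)$.

\emph{Step 5.} As $\Rf B$ is empty, (N) gives $\new b_0;\ret\tru=\new b_0;\ret\fls$. By (A), $\ret\tru=\ret\fls$, contradicting $(\mathrm O_\delta)$.
\end{proof}

\subsection{A Non-Model: The Equations Alone}

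The previous proof uses the frame law across different types, and an inequality. With function extensionality we can do without both, and without (L).

\begin{theorem}[Third Paradox]\label{thm:collapse}
Assume function extensionality, an impredicative universe of propositions, the monad laws, and (W), (S), (D), (C), (X) and (A). Then $p=q$ for every small type $E$ and all $p,q:TE$.
\end{theorem}
\begin{proof}
Take $A=2$ and $f\,x=\bar x$. Let $P(m)$ be the conjunction of the following.
\begin{enumerate}
\item[(i)] $m;\ \ret\star\ =\ \ret\star$.
\item[(ii)] $x\gets m;\ y\gets m;\ \ret(x,y)\ =\ x\gets m;\ \ret(x,x)$.
\item[(iii)] For all $C:\U_0$ and $r':\Rf C$,
\[
x\gets m;\ c\gets\get r';\ \ret(x,c)\ =\ c\gets\get r';\ x\gets m;\ \ret(x,c).
\]
\end{enumerate}
By impredicativity, $P(m)$ is small. By the monad laws, each clause extends to arbitrary continuations. The computation $\ret\tru$ satisfies $P$, which gives $b_0$.

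We prove $P(g_r)$. Clause (i) follows from (i) for $z.1$ and (D), as in Theorem~\ref{thm:funext}. For (iii), move $\get r'$ past $z.1$ by (iii) for $z.1$, and then past $\get r$ by (X). For (ii), we use in turn (iii) for $z.1$ \emph{at the reference $(B,r)$}, then (C), then (ii) for $z.1$:
\begin{align*}
x\gets g_r;\ y\gets g_r;\ \ret(x,y)
&=z\gets\get r;\ x\gets z.1;\ z'\gets\get r;\ y\gets z'.1;\ \ret(\bar x,\bar y)\\
&=z\gets\get r;\ z'\gets\get r;\ x\gets z.1;\ y\gets z'.1;\ \ret(\bar x,\bar y)\\
&=z\gets\get r;\ x\gets z.1;\ y\gets z.1;\ \ret(\bar x,\bar y)\\
&=z\gets\get r;\ x\gets z.1;\ \ret(\bar x,\bar x)\\
&=x\gets g_r;\ \ret(x,x).
\end{align*}
So $p_r$ and $u_r$ are defined.

Now let $k\,x\,y$ be $\set r\,b_0;\,p$ if the Booleans $x$ and $y$ agree, and $\set r\,b_0;\,q$ if they differ. By (ii) and (i) for $g_r$,
\begin{align*}
u_r;\ x\gets g_r;\ y\gets g_r;\ k\,x\,y\ &=\ u_r;\ \set r\,b_0;\ p,\\
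u_r;\ x\gets g_r;\ y\gets g_r;\ k\,\bar x\,y\ &=\ u_r;\ \set r\,b_0;\ q .
\end{align*}
The left-hand sides are equal by \eqref{eq:unfold}. Prefixing $r\gets\new b_0$ and using \eqref{eq:gc} gives $p=q$.
\end{proof}

\subsection{A Model: Untyped Locations}

The next theorem shows that Theorem~\ref{thm:charged} needs the frame law across types, and that Theorem~\ref{thm:collapse} needs extensionality. For this theorem only, we assume inaccessible cardinals $\kappa_0<\kappa_1<\cdots$.

\begin{theorem}[Consistency without Typed Locations]
If (F) is restricted to distinct references of the same type, then $\MR$ is consistent with an impredicative universe of propositions.
\end{theorem}
\begin{proof}
We apply Coquand's proof-relevant reducibility construction \cite{coquand} to the untyped terms modulo $\approx$, viewed as a model in which every term has every type.

A closed type is then a code together with a family of sets $X(t)$, for $t\in\A$. Its elements are the pairs $(t,t^\bullet)$ with $t^\bullet\in X(t)$. An open type or term is an open untyped term together with such data for each closed instance. The family of a $\Pi$-type at $s$ is the product, over all elements $(t,t^\bullet)$ of the domain, of the codomain families at $s\,t$. The families of $\Sigma$-types and data types consist of constructor decompositions with data for the arguments. The family of $\U_i$ is constant, with value the set of functions $\A\to V_{\kappa_i}$.

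The family of $\Prop$ is constant with value $\mathcal P(\A)$, a subset being read as a family of subsingletons. Products of subsingletons are subsingletons, so $\Prop$ is closed under arbitrary universal quantification. An identity proposition is $\{\refl\}$ if its two sides agree in both components, and is empty otherwise.

Interpret $TA$ by the subset of classes of commands, and $\Rf B$ by the subset of classes of all locations. Elements of these types have trivial second component, so equality between them is $\approx$. The verification of the axioms in Theorem~\ref{thm:model} now applies unchanged, except where it used $\theta$. For (N), any fresh location will do. For the restricted (F), unequal references are represented by different locations. The type $0$ is empty.
\end{proof}

\section{Comparison with Guarded Models and HTT}

The models of \cite{sgb22,sgb24} are extensional and impredicative, and their reads take steps. Theorem~\ref{thm:collapse} shows that the steps are forced. Suppose a type theory is extensional and has an impredicative $\Prop$, and its storable types are closed under $T$ and under subtypes. Then the only monad in it that satisfies the exact equations is trivial. This covers every quotient of a guarded store monad that erases the steps and keeps references at all those types.

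Theorem~\ref{thm:charged} limits a more modest repair. If locations are typed in the sense of (F), one cannot keep the steps as an ordinary cost and still assert, inside the logic, that results are observable.

These models also rely on realizability, rather than only on sheaves over sets. An elementary counting argument shows that a Grothendieck topos cannot have useful references at all of its objects.

\begin{theorem}[No Grothendieck Models]
Let $T$ be a strong monad on a Grothendieck topos, with references at every object, satisfying $(\mathrm W_\delta)$, $(\mathrm T_\delta)$, (S) and (A). Then $\delta;\ret\tru=\delta;\ret\fls$.
\end{theorem}
\begin{proof}
Choose a set of generators, and a set $I$ larger than $\mathrm{Hom}(G,T2)$ for each generator $G$. Let $B$ be the coproduct of $I$ copies of $1$, and fix $b_0\in I$. For $\alpha\in I$, let $\chi_\alpha:B\to2$ be true exactly on the $\alpha$-th copy.

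Given $r:G\to\Rf B$, there are $\alpha\ne\beta$ for which $x\gets\get r;\ret(\chi_\alpha x)$ and $x\gets\get r;\ret(\chi_\beta x)$ coincide. Prefix both with $\set r\,\alpha$, and bind both to $\lambda v.\,\set r\,b_0;\ret v$. By $(\mathrm W_\delta)$, $(\mathrm T_\delta)$ and (S),
\[
\set r\,b_0;\ \delta;\ \ret\tru\ =\ \set r\,b_0;\ \delta;\ \ret\fls .
\]
Since the $G$ generate, this equation holds in the context $r:\Rf B$. Allocating $r$ and applying (A) gives the result.
\end{proof}

Hoare type theory \cite{htt} is untouched by the paradoxes. It specifies programs by partial correctness and does not postulate the laws of Figure~\ref{fig:laws}. Our predicates all express termination, and they do so through those laws.

\section{Future Work}

Theorem~\ref{thm:main} leaves several questions open.

Firstly, we do not know whether (L) can be omitted from the inconsistency in Theorem~\ref{thm:funext}. Without it we have shown that the theory is inadequate, but we have not derived a contradiction.

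Secondly, $\MR$ permits only limited propositional rewriting beneath binders. Some limit is unavoidable, since the proof of Theorem~\ref{thm:loop} rewrites only beneath $\mathsf{bind}$. That proof, however, reads a cell whose type contains an identity type between computations. Extensionality may be safe for cells whose types contain none. Proving this would need typed contexts, and a run-time type safety theorem that our model does not provide.

Finally, the charged laws may be consistent with function extensionality in a predicative theory. A model of this combination would give extensional, cost-aware reasoning about higher-order store with observable results. By Theorem~\ref{thm:charged}, it could not also have an impredicative universe of propositions.

\end{document}
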